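\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\lsw}{\lambda_{SW}}
\newcommand{\TSW}{\mathcal{SW}}
\newcommand{\ded}{\mathsf{s}}
\newcommand{\saw}[1]{\left(\!\left(#1\right)\!\right)}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SW}{SW}
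\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rea}{Re}

\begin{document}

\title[Arbitrary Torus Surgery and $\lambda_{SW}$]{The Casson-Seiberg-Witten Invariant under Arbitrary Torus Surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a surgery formula for the Casson-Seiberg-Witten invariant that holds for every slope on every embedded torus in a rational homology $S^1\times S^3$. Summed over spin$^c$ structures, the invariant is a linear function of the slope, corrected by a Dedekind sum and a signature. There is also a formula for each spin$^c$ structure. Ma's surgery formula is the case of the slopes $(1,q,0)$ on a torus carrying the first homology of an integral homology $S^1\times S^3$. For a torus that is trivial on rational first homology, the corrections drop out and the Morgan-Mrowka-Szab\'o formula holds unchanged.
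\end{abstract}

\maketitle

\section{Introduction}

Mrowka, Ruberman and Saveliev \cite{MRS1} associate to a smooth homology $S^1\times S^3$ a number $\lsw(X)$. It is the signed count of monopoles on $X$, minus a correction built from the index of an end-periodic Dirac operator. It extends the Casson invariant $\lambda_C$, in the sense that $\lsw(S^1\times Y)=-\lambda_C(Y)$. The definition applies to each spin$^c$ structure on a rational homology $S^1\times S^3$, and we write
\[
\Lambda(X)=\sum_{\s}\lsw(X,\s).
\]
For an integral homology $S^1\times S^3$ this is $\lsw(X)$. We determine how $\Lambda$ changes under any surgery on any torus.

Let $\mathcal T\subset X$ be an embedded torus, $M$ its exterior, and $\Sigma=\partial M\cong T^3$. A \emph{slope} is a primitive class $\gamma\in H_1(\Sigma;\Z)$. We write $X_\gamma$ for the union of $M$ with a copy of $D^2\times T^2$ whose meridian is $\gamma$. If $\gamma$ is nonzero in $H_1(M;\Q)$, then $X_\gamma$ is a rational homology $S^1\times S^3$. Otherwise $b_1(X_\gamma)=2$ and $b^+(X_\gamma)=1$. In that case $\TSW(X_\gamma)$ denotes the sum of the small-perturbation Seiberg-Witten invariants over the spin$^c$ structures with $c_1^2=0$.

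Suppose first that $X$ is an integral homology $S^1\times S^3$ and that $H_1(\mathcal T;\Z)\to H_1(X;\Z)$ is onto. Choose a positive basis $(\mu,\lambda,\nu)$ of $H_1(\Sigma;\Z)$ in which $\mu$ is the meridian, $\lambda$ is null-homologous in $M$, and $\nu$ is the positive generator of $H_1(X;\Z)$. Put $X_{p,q,r}=X_{p\mu+q\lambda+r\nu}$. Ma \cite[Theorem 1.1]{Ma1} proved that
\begin{equation}\label{eq:Ma}
\lsw(X_{1,q,0})=\lsw(X)+q\,\TSW(X_{0,1,0}).
\end{equation}

The other slopes require one topological ingredient. Choose a compact oriented $5$-manifold $V$ with $\partial V=X_{0,1,0}$, together with extensions to $V$ of the dual classes $\mu^*,\nu^*$. Let $\varsigma(p,r)$ be the signature of a regular fiber of a map $V\to S^1$ in the class $p\nu^*-r\mu^*$, and set
\[
\tau(p,r)=\varsigma(p,r)-p\,\varsigma(1,0)-r\,\varsigma(0,1).
\]
For $y\notin\Z$ write $\saw{y}=y-\lfloor y\rfloor-\frac12$, and let $\ded(q,d)=\sum_{i=1}^{d-1}\saw{i/d}\saw{iq/d}$ be the Dedekind sum.

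\begin{thm}\label{thm:A}
Let $X$ and $\mathcal T$ be as above. Let $(p,q,r)$ be any primitive vector with $d=\gcd(p,r)>0$, and give $X_{p,q,r}$ the homology orientation $(p\nu^*-r\mu^*)/d$. Then
\[
\Lambda(X_{p,q,r})=p\,\lsw(X)+q\,\TSW(X_{0,1,0})+r\,\lsw(X_{0,0,1})+\frac d2\,\ded(q,d)-\frac18\,\tau(p,r).
\]
\end{thm}

Since $\tau(p,0)=0$, the case $(1,q,0)$ is \eqref{eq:Ma}. Here and below, the fillings with $b^+=1$ carry the homology orientation described in Section \ref{sec:moduli}.

Our main theorem removes the hypotheses on $X$ and $\mathcal T$ as well. For any torus in a rational homology $S^1\times S^3$ one has $H_1(M;\Z)/\mathrm{Tors}\cong\Z^2$. We use the following notation.
\begin{itemize}
\item $\K$ is the kernel of $H_1(\Sigma;\Z)\to\Z^2$, and $e(\gamma)\geq0$ is the divisibility of the image of $\gamma$.
\item $k$ is the index of the image of $H_1(\Sigma;\Z)$ in $\Z^2$ if this index is finite, and $k=0$ otherwise. Thus $k=0$ exactly when $H_1(\mathcal T;\Q)\to H_1(X;\Q)$ is zero.
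\item $(\mu,\lambda,\nu)$ is any positive basis of $H_1(\Sigma;\Z)$ with $\lambda\in\K$.
\item $h$ is the order of the torsion subgroup of $H_1(M;\Z)$, and $m$ is the order of $\lambda$ in it.
\end{itemize}
In Section \ref{ssec:surgery} we orient $H^1(X_\gamma)$ for each slope $\gamma\notin\K$. We also use one null-cobordism of $X_\lambda$ to build, for each such $\gamma$, a cobordism over $S^1$ from a circle times a lens space to $X_\gamma$. Let $\sigma(\gamma)$ be the signature of its regular fiber.

\begin{thm}\label{thm:B}
Let $\mathcal T$ be any embedded torus in a rational homology $S^1\times S^3$.
\begin{enumerate}
\item[\upshape(i)] There is a homomorphism $\F:H_1(\Sigma;\Z)\to\Q$ such that, for every slope $\gamma=p\mu+q\lambda+r\nu\notin\K$, with $d=\gcd(p,r)$,
\begin{equation}\label{eq:main}
\Lambda(X_\gamma)=\F(\gamma)+\frac{hkd}{2}\,\ded(q,d)-\frac{h\,e(\gamma)}{8}\,\sigma(\gamma).
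\end{equation}
\item[\upshape(ii)] If $k>0$, then
\[
\F(\lambda)=\TSW(X_\lambda)-\frac{hk}{12}\cdot
\begin{cases}
1-\frac1{m^2}&\text{if the intersection form of $X_\lambda$ is even,}\\[2pt]
1+\frac1{2m^2}&\text{if it is odd.}
\end{cases}
\]
\item[\upshape(iii)] If $k=0$, the function on slopes that equals $\Lambda(X_\gamma)$ for $\gamma\notin\K$ and $\TSW(X_\gamma)$ for $\gamma\in\K$ is the restriction of a homomorphism.
\end{enumerate}
\end{thm}

Theorem \ref{thm:refined} gives the corresponding formula for each spin$^c$ structure. Part (iii) extends the linearity theorem of Morgan, Mrowka and Szab\'o \cite{MMS} to these manifolds with $b^+=0$. For a circle times a Dehn surgery, parts (i) and (ii) take the form of Walker's surgery formula \cite{Wk}. The constant in (ii) can be nonzero even for $X=S^1\times S^3$, and \eqref{eq:Ma} then fails; see Remark \ref{rem:hopf}.

For product tori all the terms are classical.

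\begin{cor}\label{cor:C}
Let $K$ be a knot in an integral homology sphere $Y$, and let $(X,\mathcal T)=S^1\times(Y,K)$, with $\nu$ the circle factor. For primitive $(p,q,r)$ with $p\geq0$ and $d=\gcd(p,r)>0$, and with $n=p/d$,
\[
\Lambda(X_{p,q,r})=-p\,\lambda_C(Y)-\frac q2\,\Delta_K''(1)+\frac d2\,\ded(q,d)-\frac d8\sum_{i=0}^{n-1}\sign^{i/n}(K).
\]
Here $\Delta_K$ is the symmetrized Alexander polynomial and $\sign^{i/n}(K)$ is the Tristram-Levine signature.
\end{cor}

The slope $(n,0,1)$ gives the mapping torus of a covering translation of the $n$-fold branched cover. Its invariant was computed by Ma \cite{Ma1}, and independently by Lin, Ruberman and Saveliev \cite{LRS2} when the cover is a rational homology sphere. The slopes $(0,1,\pm1)$ give the circle bundles studied by Han \cite{H}.

After \cite{Ma1}, Ma proved fiber sum formulae for $\lsw$ \cite{Ma2} and the analogue of \eqref{eq:Ma} for the Furuta-Ohta invariant \cite{Ma3}. The latter paper points out that more general gluing maps should produce an extra term in the Furuta-Ohta formula. Signature invariants of a torus defined through its zero-surgery also appear in work of Ruberman \cite{Ru}.

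Our proof keeps the cancellation used by Lim \cite{Lim} in dimension three and by Ma in dimension four: the ends of the moduli space of $M$ at reducibles cancel jumps of the correction term. The new difficulty is that the infinite cyclic cover of $M$ changes with the slope. The end-periodic manifolds of different fillings then have no common piece to excise. We express all of their indices as periods of a single $1$-form on the Picard torus of $M$, taken along circles in different directions. Averaging this form gives a linear function of the slope, and its poles give the terms that cancel.

The analysis we quote consists of the results of \cite{MRS1,MRS2}, the Bismut-Freed connection \cite{BF}, and the standard compactness, decay and gluing theory for monopoles.

\subsection{Outline}
Section \ref{sec:pre} fixes conventions and gives a formula for the correction term. Section \ref{sec:moduli} counts monopoles on all the fillings. Section \ref{sec:eta} computes the periods of the eta form of $X_\lambda$, and Section \ref{sec:exc} transfers them to $X_\gamma$ by excision. The theorems are proved in Section \ref{sec:formula}, and Corollary \ref{cor:C} in Section \ref{sec:app}. The appendix treats the gluing of monopoles.

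\section{Preliminaries}\label{sec:pre}

\subsection{The Casson-Seiberg-Witten Invariant}
For a spin$^c$ connection $A$ put $c(A)=\frac{i}{2\pi}F_{A^t}$. For a real $1$-form $a$ we write $A+a$ for $A-2\pi i\,a\otimes1$. Thus $c(A+a)=c(A)+2da$, and closed forms with integer periods act by gauge transformations. We perturb the Seiberg-Witten equations by a closed real $2$-form $\omega$:
\begin{equation}\label{eq:SW}
D_A^+\Phi=0,\qquad -\pi i\,\rho\big((c(A)-\omega)^+\big)=(\Phi\Phi^*)_0 .
\end{equation}

Let $(X,\s)$ be a spin$^c$ rational homology $S^1\times S^3$. Its homology orientation is a generator of $H^1(X;\Z)$, which we represent by a closed form $\xi$. The reducible solutions form the oriented circle $C=\{A+y\xi: y\in\R/\Z\}$, where $c(A)=\omega$. The metric and perturbation are \emph{regular} if $D^+$ is invertible along $C$ and the irreducible moduli space $\M^*(X,\s)$ is cut out transversally.

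Choose a connected cross-section $Y\subset X$, oriented so that $\int_Y\Omega=\int_X\xi\wedge\Omega$ for closed $\Omega$. Choose a spin$^c$ manifold $Z$ bounded by $(Y,\s|_Y)$, and let $Z_+$ be the union of $Z$ with the positive half of the infinite cyclic cover $\tilde X$. For regular data set
\[
w(X,\s)=\ind_\C D_A^+(Z_+)+\frac{\sigma(Z)-c_1(Z)^2}{8},\qquad \lsw(X,\s)=\#\M^*(X,\s)-w(X,\s).
\]

The invariance of $\lsw$ is proved in \cite{MRS1} for an integral homology $S^1\times S^3$, and the rational spin case is recorded in \cite[\S2.1]{LRS1}. The same proof covers every $\s$. Indeed, $H_2(X;\Q)=0$ forces $H_2(\tilde X;\Q)$ to be a torsion $\Q[t^{\pm1}]$-module, so the intersection form of $\tilde X$ vanishes. By the index theorem, $w$ is then independent of $Y$ and $Z$, as in \cite[Proposition 3.2]{MRS1}. Along a path of metrics and perturbations, the jumps of $\#\M^*$ and $w$ are compared locally at the points where $D^+$ is not invertible, and this comparison does not use a spin structure.

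Let $U$ be a compact oriented $5$-manifold and $\xi\in H^1(U;\Z)$. We orient a regular fiber $Z$ of a map $U\to S^1$ in the class $\xi$ by the rule $\int_Z\Omega=-\int_U\xi\wedge\Omega$. This makes $\partial Z$ an oriented cross-section of $\partial U$.

\begin{lem}\label{lem:sig}
Suppose the intersection form vanishes on the $\Z$-cover of $\partial U$ classified by $\xi$. Then $\sigma(U,\xi):=\sigma(Z)$ depends only on $\xi$, and $\sigma(U,n\xi)=n\,\sigma(U,\xi)$.
\end{lem}

\begin{proof}
Lift two fibers far apart in the $\Z$-cover of $U$. Together with a compact piece of the cover of $\partial U$, they bound a compact $5$-manifold. That piece has signature zero, so Novikov additivity gives the first claim. For the second, use parallel fibers.
\end{proof}

\subsection{The Eta Form}
Consider a family of index zero Dirac operators $D^+_\alpha=D^+_{A+\alpha}$, with $\alpha$ in a finite-dimensional space of real $1$-forms. A \emph{zero} of the family is a point where $D_\alpha^+$ is not invertible. Suppose the parameter space is an oriented plane. A zero $z$ is \emph{nondegenerate} if $\ker D_z^+\cong\C$ and the derivative of the family maps the plane isomorphically to $\Hom(\ker D_z^+,\coker D_z^+)\cong\C$. Its \emph{degree} $\deg z=\pm1$ is the orientation sign of this isomorphism.

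On a closed $4$-manifold define a $1$-form on the complement of the zeros by
\begin{equation}\label{eq:theta}
\vartheta_\alpha(a)=\int_0^\infty\Rea\Tr\big(\rho(a)D^+_\alpha e^{-tD^-_\alpha D^+_\alpha}\big)\,dt .
\end{equation}
It is gauge invariant. Taking adjoints shows that it changes sign with the orientation of the manifold. By Bismut and Freed \cite{BF} (see also \cite[Chapters 9--10]{BGV}), the integral converges locally uniformly, and $2\pi\vartheta$ is the imaginary part of $\nabla(\det D^+)/\det D^+$. Here $\nabla$ is a connection on the determinant line bundle that is smooth on the whole parameter space. Hence near a nondegenerate zero $z$,
\begin{equation}\label{eq:pole}
\vartheta=\frac1{2\pi}\,d\arg\kappa+\text{a smooth form},
\end{equation}
where $\kappa$ is a complex function with a nondegenerate zero of degree $\deg z$.

We use the end-periodic index theorem \cite[Theorem A]{MRS2} in the following form. Let $X$ be any closed spin$^c$ $4$-manifold with a primitive class $\xi$, and suppose $D^+$ is invertible along $C=\{A+y\xi\}$. Let $\psi$ be a primitive on $X$ of the index form $I=\frac18c(A)^2-\frac1{24}p_1$. Then
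\begin{equation}\label{eq:MRS}
\ind D_A^+(Z_+)=\int_ZI-\int_Y\psi+\int_X\xi\wedge\psi-\int_C\vartheta .
\end{equation}
The last integral is half the periodic eta invariant of \cite{MRS2}. To see this, put $z=e^{2\pi iy}$ in their definition. For each $t$ the imaginary part of the trace in \eqref{eq:theta} is a multiple of $\partial_y\Tr e^{-tD^-D^+}$, so it integrates to zero over $C$.

By \eqref{eq:pole} and \eqref{eq:MRS}, when a path of perturbations passes a nondegenerate zero $z$, the correction $w$ jumps by $-\deg z$. Here the parameter plane is oriented by the direction of the path followed by $\xi$.

\begin{lem}\label{lem:w}
Let $X=\partial U$ be a rational homology $S^1\times S^3$ with regular data. Suppose $\xi$ extends to a closed form on $U$ with integer periods, and give $U$ a metric that is a product near $X$. If $\omega=dv$, then
\[
w(X,\s)=\frac18\,\sigma(U,\xi)+\frac1{24}\int_U\xi\wedge p_1+\frac18\int_X\xi\wedge v\wedge dv-\int_C\vartheta .
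\]
\end{lem}

\begin{proof}
Choose $\varphi$ with $d\varphi=p_1$ on $X$, and take $\psi=\frac18v\wedge dv-\frac1{24}\varphi$. Since $c_1(Z)^2=\int_Zc(A)^2-\int_Yv\wedge dv$, formula \eqref{eq:MRS} gives
\[
w=\frac{\sigma(Z)}8-\frac1{24}\Big(\int_Zp_1-\int_Y\varphi+\int_X\xi\wedge\varphi\Big)+\frac18\int_X\xi\wedge v\wedge dv-\int_C\vartheta .
\]
By the signature theorem, $3\sigma(Z)-\int_Zp_1$ is the same for all oriented fillings of $Y$. In this expression we may therefore take $Z$ to be a fiber in $U$. The bundles $TZ\oplus\R$ and $TU|_Z$ are isomorphic by a map that matches their connections over $Y$, so their Pontryagin forms have the same integral. Extending $\varphi$ over $U$, we obtain
\[
\int_Zp_1-\int_Y\varphi=-\int_U\xi\wedge(p_1-d\varphi)=-\int_U\xi\wedge p_1-\int_X\xi\wedge\varphi .\qedhere
\]
\end{proof}

\subsection{Surgery Description}\label{ssec:surgery}
From now on $\mathcal T$ is any torus in a rational homology $S^1\times S^3$, with the notation of Theorem \ref{thm:B}. The exact sequence of $(X,M)$ shows that $b_1(M)=2$ and that the meridian is nonzero in $H_1(M;\Q)$. The intersection form of $M$ vanishes, so $H^2(M;\Q)\to H^2(\Sigma;\Q)$ is injective. All fillings have Euler characteristic and signature zero.

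Orient $H^1(M;\R)$ so that a positive basis $(a_1,a_2)$ of $H^1(M;\Z)$ satisfies
\begin{equation}\label{eq:k}
(a_1\wedge a_2)|_\Sigma=k\,\mu^*\wedge\nu^* .
\end{equation}
If $k=0$ either orientation will do. Let $\gamma=p\mu+q\lambda+r\nu\notin\K$ be a slope, and write $e=e(\gamma)$ and $d=\gcd(p,r)$. Note that $d$ divides $e$. We define the homology orientation $\xi_\gamma$ of $X_\gamma$ by
\begin{equation}\label{eq:xi}
e\,\xi_\gamma=a_1(\gamma)\,a_2-a_2(\gamma)\,a_1 .
\end{equation}
The right side is linear in $\gamma$ and vanishes on $\K$. If $a$ is an integral class with $a(\gamma)=e$, then $(a,\xi_\gamma)$ is a positive basis.

Let $N_\gamma$ be the copy of $D^2\times T^2$ with meridian $\gamma$, so that $X_\gamma=M\cup N_\gamma$. We compare $M$ with the model $M^0=-N_\lambda$, and put $S_\gamma=M^0\cup N_\gamma$. Then $S_\lambda\cong S^2\times T^2$. For $\gamma\notin\K$ we have $S_\gamma\cong S^1\times L$, where $L$ is $d/q$ surgery on the unknot and the circle factor corresponds to $\xi^0=(p\nu^*-r\mu^*)/d$. By \eqref{eq:k} and \eqref{eq:xi},
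\[
\xi_\gamma|_\Sigma=k_\gamma\,\xi^0,\qquad k_\gamma=kd/e .
\]

The group $\Omega_4^{SO}(T^2)=\Z$ is detected by the signature. So we can fix an oriented $5$-manifold $V$ with $\partial V=X_\lambda$, together with extensions of $a_1,a_2$ to $V$. Regard $V$ as a manifold with corners whose faces are $M$, $[0,1]\times\Sigma$ and $N_\lambda$. Put
\[
V_\gamma=V\cup_{[0,1]\times\Sigma}\big([0,1]\times N_\gamma\big).
\]
Then $\partial V_\gamma=X_\gamma\sqcup-S_\gamma$, and $\xi_\gamma$ extends from $V$ to $V_\gamma$. Lemma \ref{lem:sig} applies, and we define $\sigma(\gamma)=\sigma(V_\gamma,\xi_\gamma)$.

\subsection{The Neck-Stretching Set-Up}\label{ssec:neck}
Fix a flat metric on $\Sigma$ and identify $H^1(\Sigma;\R)$ with the constant forms. The cover $\R^3/\Z\gamma$ of $\Sigma$ is a Riemannian product $S^1\times\R^2$. Fill the circle with a rotationally symmetric disk of nonnegative curvature, cylindrical near its boundary, and divide by the deck group. This gives $N_\gamma$ a metric whose scalar curvature is nonnegative and somewhere positive. Constant forms that vanish on $\gamma$ extend to parallel forms on $N_\gamma$.

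Fix a metric on $V$ that extends the metrics on $[0,1]\times\Sigma$ and $N_\lambda$. Fix closed forms on $V$ representing $a_1,a_2$, constant on $[0,1]\times\Sigma$ and parallel on $N_\lambda$. All of these are taken to be products near the faces. They give a metric on $M$, and closed representatives of $H^1(M;\R)$ that depend linearly on the class. We write $X_\gamma(T)$ and $S_\gamma(T)$ for the manifolds with a neck $[-T,T]\times\Sigma$ inserted. We write $M_\infty$ and $N_{\gamma,\infty}$ for the pieces with cylindrical ends.

Let $\Theta$ be the trivial connection on the translation invariant spin structure of $\Sigma$. The Dirac operator of $\Theta+x$ is invertible exactly when $x\notin H^1(\Sigma;\Z)$. Put
\[
\chi=H^1(\Sigma;\R)/i^*H^1(M;\Z),\qquad \theta=H^1(\Sigma;\Z)/i^*H^1(M;\Z)\subset\chi .
\]

The manifold $M$ has $h$ torsion spin$^c$ structures. Fix one of them, $\s$, with a flat connection $A_\flat$. Identify $\s|_\Sigma$ with the invariant structure in such a way that, on the collar,
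\[
A_\flat=\Theta+x_\flat,\qquad x_\flat(\lambda)=\tfrac12-u,\qquad u=u_\s\in[0,1).
\]
Choose a $1$-form $b$ on $M$ that equals $u\lambda^*$ on the collar, and put
\[
\omega=2db,\qquad A_0=A_\flat+b,\qquad x_0=x_\flat+u\lambda^* .
\]
Thus $\omega$ is supported in the interior of $M$, and $x_0(\lambda)=\frac12$. By Stokes' theorem and \eqref{eq:k}, every positive integral basis $(a,\xi)$ satisfies
\begin{equation}\label{eq:ku}
\int_M\xi\wedge a\wedge db=\int_\Sigma\xi\wedge a\wedge u\lambda^*=ku .
\end{equation}

The spin structure on the boundary of a disk is the non-invariant one. Hence the flat connections on $N_\gamma$ have the boundary values $\Theta+x$ with $x(\gamma)\in\frac12+\Z$. For $j\in\frac12+\Z$, let $\s_j$ be the extension of $\s$ to $X_\gamma$ for which these boundary values satisfy $x(\gamma)=j$. By Mayer-Vietoris, the extensions of $\s$ that are torsion on $N_\gamma$ are classified by $j$ modulo $e(\gamma)$.

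The same construction applies to $M^0$, with boundary values normalized by $x(\lambda)=\frac12$. It gives structures $\s_j^0$ on $S_\gamma$, classified by $j$ modulo $d$.

For $\gamma\in\K$ we also perturb on the cap, as in \cite{Lim,LRS2}. Let $\Omega_\gamma$ be a closed form on $N_\gamma$ that is a radial function times the area form of the disk. We take it supported where the curvature is positive, with integral $1$ over the disk bounded by $\gamma$. We add $2\varepsilon\Omega_\gamma$ to $\omega$, with $\varepsilon>0$ small. For $\gamma\notin\K$ we set $\varepsilon=0$. The limits of reducibles on $N_{\gamma,\infty}$ then fill out the surface
\[
P_{\gamma,j}=\{x\in\chi: x(\gamma)\equiv j+\varepsilon \bmod e(\gamma)\},
\]
which misses $\theta$. We coorient it by increasing $x(\gamma)$. By the Weitzenb\"ock formula, all finite energy monopoles on $N_{\gamma,\infty}$ are reducible and have invertible Dirac operator.

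We use the following linear gluing fact \cite[\S3.3]{D}. Suppose the operators on two pieces with cylindrical ends are invertible, and are translation invariant and equal on the ends. Patching their inverses with cut-off functions of slope $O(1/T)$ inverts the glued operator up to an error $O(1/T)$. So for large $T$ the glued operator is invertible, with inverse bounded uniformly in $T$ and over compact families. The same holds for operators bordered by compactly supported terms of finite rank.

\section{The Moduli Space over the Torus Exterior}\label{sec:moduli}

This section adapts the structure theorems of \cite{MMS} and \cite[\S3]{Ma1} to an arbitrary exterior. We only need the part of the moduli space that lies over $\chi\setminus\theta$.

\subsection{The Asymptotic Map}
On a flat torus, the critical points of the Chern-Simons-Dirac functional $\mathcal L$ are the flat connections, and $\mathcal L$ vanishes on all of them. They are Morse-Bott away from $\theta$. The energy $\int\frac14|F_{A^t}|^2+|\nabla_A\Phi|^2+\frac14|\Phi|^4$ of a monopole on a cylinder is twice the drop of $\mathcal L$ \cite[\S4.5]{KM}. For such a monopole let $x(t)$ be the harmonic part of $A-\Theta$ on $\{t\}\times\Sigma$.

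\begin{lem}\label{lem:drift}
For each $\delta>0$ there is $E>0$ with the following property. If a monopole on $[t_0-1,t_1+1]\times\Sigma$ has energy at most $E$, then the path $x|_{[t_0,t_1]}$ has diameter at most $3\delta$, whatever the length of the interval.
\end{lem}

\begin{proof}
We may assume that the balls of radius $2\delta$ about the lattice points are disjoint. If $E$ is small, compactness \cite[Theorem 5.1.1]{KM} shows that on each slice $A$ is gauge equivalent to a connection uniformly close to $\Theta+x(t)$. When $x(t)$ is at distance at least $\delta$ from the lattice, it follows that $\|\Phi\|^2\leq C_\delta\|\nabla_A\Phi\|^2$ in $L^2$ of the slice. The harmonic part of the curvature equation gives $|\dot x|\leq C\|\Phi\|^2$. So the part of the path outside the $\delta$-balls has length at most $CC_\delta E$, which we can make smaller than $\delta$.
\end{proof}

In particular a finite energy monopole on $M_\infty$ has a limit $\partial_+=\lim x(t)\in\chi$. A trajectory of small energy with $x(t)$ bounded away from $\theta$ decays exponentially, with uniform constants. There is a corresponding two-sided estimate on finite cylinders. See \cite[\S4.2]{N} and \cite[Chapter 2]{Lin}.

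Since $H^2(M,\Sigma;\R)\to H^2(M;\R)$ is zero, $M_\infty$ has no $L^2$ harmonic $2$-forms \cite[I, Proposition 4.9]{APS}. Hence the reducibles satisfy $c(A)=\omega$. They are the connections $A_0+\alpha$, with
\[
\alpha\in\TT=H^1(M;\R)/H^1(M;\Z),\qquad \bar\alpha:=\partial_+(A_0+\alpha)=x_0+i^*\alpha .
\]
As $\bar\alpha(\lambda)=\frac12$, their limits miss $\theta$, and they extend flatly over $N_\lambda$. The operators $D^+_{A_0+\alpha}$ on $M_\infty$ are therefore Fredholm. Their index equals the index on $X_\lambda$, which is $\frac18\int_M\omega^2=0$. Let $\ZZ\subset\TT$ be the set of zeros of this family.

Let $\M$ be the blown-up moduli space. It consists of the gauge classes of triples $(A,s,\phi)$ with $s\geq0$, $\|\phi\|_{L^2}=1$ and $D_A^+\phi=0$, such that $(A,s\phi)$ is a finite energy solution of \eqref{eq:SW} on $M_\infty$ with limit outside $\theta$. Its deformation theory is set up in exponentially weighted spaces, with the limit allowed to vary.

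To orient $\M$, deform the spinor to zero in the linearized equations. What remains is a complex operator together with the complex $(d,d^+)$. The cohomology of the latter is $\R$, $H^1(M;\R)$ and $0$. So $\M$ has formal dimension one, and it is oriented by the orientation of $H^1(M;\R)$.

Fixing the value of $x(\gamma)$, for $\gamma\notin\K$, cuts $H^1(M;\R)$ down to $H^1(X_\gamma;\R)$. We normalize the orientation of $\M$ so that these cooriented level sets receive the orientation determined by $\xi_\gamma$. This does not depend on $\gamma$, because $(a,\xi_\gamma)$ is always a positive basis.

For $\gamma\in\K$, the same constraint leaves kernel $H^1(M;\R)$ and adds cokernel $\R$. Gluing identifies these with $H^1(X_\gamma;\R)$ and $H^+(X_\gamma;\R)$. We give $X_\gamma$ the homology orientation that corresponds to the orientation of the level sets. It does not depend on the spin$^c$ structure.

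\begin{prop}\label{prop:moduli}
For generic $b$ the following hold.
\begin{enumerate}
\item[\upshape(i)] $\ZZ$ is a finite set of nondegenerate zeros, and $\M$ is a smooth $1$-manifold with boundary $\ZZ$.
\item[\upshape(ii)] For all $\gamma\notin\K$ and all $j$, the map $\partial_+$ is transverse to $P_{\gamma,j}$, and $\bar z\notin P_{\gamma,j}$ for $z\in\ZZ$.
\item[\upshape(iii)] For each $\delta>0$, the set $\M_\delta$ of points whose limit is at distance at least $\delta$ from $\theta$ is compact.
\item[\upshape(iv)] The oriented boundary of $\M$ is $\sum_{z\in\ZZ}(\deg z)\,z$.
\end{enumerate}
\end{prop}

\begin{proof}
Vary $b$ by a form $\beta$ supported in a ball $B\subset M$, and vary $A$ by $\beta$ at the same time. The curvature equation is unchanged, and the Dirac equation changes by $-2\pi i\rho(\beta)\phi$. A negative spinor $\psi$ orthogonal to all these variations vanishes on $B\cap\{\phi\neq0\}$. This open set is nonempty by unique continuation.

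At $s=0$ an element $\psi$ of the cokernel is harmonic, so it vanishes. Thus the parametrized equations are regular there, even with $\alpha$ held fixed.

At $s>0$, hold the limit fixed and let $(\zeta,\psi)$ lie in the cokernel, with $\zeta$ self-dual. The adjoint equations express $D_A^-\psi$ as a nonzero multiple of $\rho(\zeta)\phi$, and $d^*\zeta$ linearly in terms of $\psi$. So $\zeta$ also vanishes on $B\cap\{\phi\neq0\}$. Unique continuation for this Dirac-type system gives $(\zeta,\psi)=0$.

The Sard-Smale theorem now gives (i) and (ii), since there are only countably many surfaces $P_{\gamma,j}$, and for $\gamma\notin\K$ each of them pulls back to a circle in $\TT$.

For (iii), the topological term in the energy identity is a multiple of $\int(c(A)-\omega)^2$, which is zero. The scalar curvature and $\omega$ have compact support, so the energy is uniformly bounded. A sequence of monopoles underlying points of $\M_\delta$ therefore has a subsequence that converges on compact sets to a finite energy monopole.

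The energy on $[t,\infty)\times\Sigma$ is twice the value of $\mathcal L$ on the slice $t$. So it is uniformly small along the subsequence when $t$ is large. By Lemma \ref{lem:drift} the limits converge and the tails stay away from $\theta$. Uniform exponential decay gives convergence in the weighted norms. Finally, the unit spinors subconverge, because their Dirac operators converge in norm to a Fredholm operator.

For (iv), the Kuranishi model at $z$ is an $S^1$-equivariant map
\[
\R^2\times\C\to\C,\qquad(\alpha,\psi)\mapsto\kappa(\alpha,|\psi|^2)\,\psi ,
\]
where $\kappa(\cdot,0)$ has a nondegenerate zero of degree $\deg z$. The parametrized moduli space of a path of perturbations on a closed homology $S^1\times S^3$ has the same model at a crossing. There $\R^2$ is spanned by the direction of the path and $\xi$. The two spaces are oriented by the same rule: level sets of the first coordinate carry the orientation determined by the second coordinate.

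In the closed case, \cite[\S8]{MRS1} shows that the count of points in a level set jumps by the same amount as $w$. We saw that this amount is $-\deg z$. An arc ending at $z$ makes the count jump by $-1$, and an arc starting at $z$ makes it jump by $+1$. This proves (iv).
\end{proof}

\subsection{Counting Irreducible Monopoles}
Let $\delta$ be small and generic. Map $\M_\delta$ to $\chi$ by $\partial_+$, and join each endpoint on a $\delta$-sphere to the center of that sphere by a radius. This gives a finite $1$-chain $R$ with
\begin{equation}\label{eq:dR}
\partial R=\sum_{z\in\ZZ}(\deg z)\,\bar z+\sum_{x\in\theta}n_x\,x,\qquad n_x\in\Z .
\end{equation}
Decreasing $\delta$ changes $R$ by chains that lie in small balls and have their boundary at the centers. These are null-homologous cycles. So the integers $n_x$, and the homomorphism
\[
\RR:H_1(\Sigma;\Z)\to\R,\qquad\RR(\gamma)=\int_Rd\big(x(\gamma)\big),
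\]
do not depend on $\delta$.

For a given slope, take $\delta$ so small that the balls miss every $P_{\gamma,j}$. If $\gamma\in\K$, take $\varepsilon$ generic. Proposition \ref{prop:glue} then gives
\begin{equation}\label{eq:RP}
\#\M^*(X_\gamma(T),\s_j)=R\cdot P_{\gamma,j}\qquad\text{for large }T.
\end{equation}

\begin{prop}\label{prop:count}
For $\gamma\notin\K$ and large $T$,
\[
\#\M^*(X_\gamma(T),\s_j)=\frac{\RR(\gamma)}{e}+\sum_{z\in\ZZ}\deg z\saw{\frac{j-\bar z(\gamma)}{e}}+\sum_{x\in\theta}n_x\saw{\frac{j-x(\gamma)}{e}} .
\]
\end{prop}

\begin{proof}
Let $f:\chi\to\R/\Z$ be smooth and nonzero on $\partial R$. Lifting $f$ along each arc gives
\begin{equation}\label{eq:floor}
R\cdot f^{-1}(0)=\int_Rdf-\saw{f}(\partial R).
\end{equation}
Apply this to $f=(x(\gamma)-j)/e$, and use \eqref{eq:dR} and \eqref{eq:RP}.
\end{proof}

\section{Periods of the Eta Form}\label{sec:eta}

Extend the connections $A_0+\alpha$ flatly over the neck and over $N_\lambda$. This gives a family of Dirac operators on the closed manifold $X_\lambda(T)$, parametrized by $\TT$. Let $\vartheta^T$ be its eta form.

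\begin{lem}\label{lem:zeros}
For large $T$ the zeros of this family are points $z_T$, one for each $z\in\ZZ$. They are nondegenerate, $\deg z_T=\deg z$, and $z_T\to z$ as $T\to\infty$.
\end{lem}

\begin{proof}
By linear gluing there are no zeros outside a given neighborhood of $\ZZ$ once $T$ is large. At $z\in\ZZ$, let $\phi$ and $\psi$ be compactly supported approximations to generators of the kernel and cokernel on $M_\infty$. The bordered operator
\[
\begin{pmatrix}D_\alpha^+&\psi\\ \phi^*&0\end{pmatrix}
\]
is invertible on $M_\infty$ for $\alpha$ near $z$ in $H^1(M;\C)$. By linear gluing it is also invertible on $X_\lambda(T)$. Let $\kappa(\alpha)$ and $\kappa_T(\alpha)$ be the lower right entries of the two inverses. They vanish exactly at the zeros of the two families, and their derivatives there determine nondegeneracy and degree. They are holomorphic in $\alpha$, and $\kappa_T\to\kappa$ uniformly. So the convergence is $C^1$ on the real plane, and the lemma follows.
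\end{proof}

By \eqref{eq:pole}, $\vartheta^T$ is integrable on $\TT$. Its average
\[
\bar\vartheta^T(\xi)=\int_\TT\vartheta^T_\alpha(\xi)\,d\alpha ,
\]
taken with respect to the Haar probability measure, is a linear function of $\xi\in H^1(M;\R)$.

\begin{prop}\label{prop:period}
We have $\sum_{z\in\ZZ}\deg z=-ku$. Let $(a,\xi)$ be any positive basis of $H^1(M;\Z)$, let $y:\TT\to\R/\Z$ be the coefficient of $a$, and let $C_y$ be its level circle, oriented by $\xi$. If $C_y$ contains no zero, then
\[
\int_{C_y}\vartheta^T=\bar\vartheta^T(\xi)-\sum_{z\in\ZZ}\deg z\,\saw{y-y(z_T)} .
\]
\end{prop}

\begin{proof}
Let $g(y)$ be the left side. Apply \eqref{eq:MRS} to $X_\lambda(T)$, the class $\xi$ and the connection $A_0+ya$. We use a fixed $Z$, an extension $A_Z$ of $A_0$ over it, and an extension $\tilde a$ of $a$ as a $1$-form. The index form on $X_\lambda(T)$ does not depend on $y$, so $\psi$ may be kept fixed. Away from the values $y(z_T)$ the index is locally constant. Hence, using \eqref{eq:ku},
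\[
g'(y)=\frac{d}{dy}\,\frac18\int_Z\big(c(A_Z)+2y\,d\tilde a\big)^2=\frac12\int_Ya\wedge\omega=\int_M\xi\wedge a\wedge db=ku .
\]
By \eqref{eq:pole}, each zero contributes a jump of $\deg z$ to $g$ at $y(z_T)$. Since $g$ is periodic, $ku+\sum\deg z=0$. The function $g(y)+\sum\deg z\saw{y-y(z_T)}$ therefore has no jumps and has zero derivative. The sawtooth function has mean zero, so this constant is the mean of $g$. By Fubini's theorem that mean is $\bar\vartheta^T(\xi)$.
\end{proof}

\section{Excision for the Correction Term}\label{sec:exc}

Fix $\gamma\notin\K$ and $j$, and write $\xi=\xi_\gamma$. The reducibles of $(X_\gamma(T),\s_j)$ form the circle
\[
C=\{\alpha\in\TT:\bar\alpha(\gamma)\equiv j\bmod e\}.
\]
For $\alpha\in C$, the connection $\Theta+\bar\alpha$ on the neck extends as $A_0+\alpha$ over $M$, and flatly over $M^0$, $N_\lambda$ and $N_\gamma$. The form $\xi$ extends over all four pieces too. So $C$ parametrizes a loop of connections on each of
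\[
X_\gamma=M\cup N_\gamma,\quad X_\lambda=M\cup N_\lambda,\quad S_\gamma=M^0\cup N_\gamma,\quad S_\lambda=M^0\cup N_\lambda .
\]
By Proposition \ref{prop:moduli}(ii), $C$ misses $\ZZ$. By linear gluing, the Dirac operators in these four loops have a spectral gap that is uniform in $T$ for large $T$.

\begin{lem}\label{lem:exc}
As $T\to\infty$,
\[
\int_C\vartheta^{X_\gamma(T)}-\int_C\vartheta^{S_\gamma(T)}-\int_C\vartheta^{T}\longrightarrow0 .
\]
\end{lem}

\begin{proof}
The reflection of the double $S_\lambda(T)$ reverses orientation. It preserves $\xi$, and it preserves each flat spin$^c$ connection up to isomorphism. So $\vartheta^{S_\lambda(T)}(\xi)=0$. It is thus enough to estimate the sum of the four traces in \eqref{eq:theta}, with signs $+,-,-,+$ in the order listed above.

Cut each manifold at the middle of the neck. Every half occurs twice, with opposite signs. Its neighborhood of radius $T$ is the same in both occurrences. The geometry is bounded uniformly in $T$, so finite propagation speed \cite{CGT} applies. It shows that for $t\leq T$ the two kernels of $De^{-tD^2}$ differ on the diagonal of this half by $O(e^{-cT^2/t})$, for some $c>0$. The volumes are $O(T)$, so the range $t\leq T$ contributes $O(T^2e^{-cT})$.

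For $t\geq T$, the spectral gap and the bound $\Tr e^{-D^2}=O(T)$ show that each trace is $O(Te^{-c't})$, for some $c'>0$. This range contributes $O(Te^{-c'T})$.
\end{proof}

\begin{prop}\label{prop:w}
There are linear functions $\ell_T:H^1(M;\R)\to\R$, independent of $\gamma$ and $j$, such that as $T\to\infty$
\begin{multline*}
w(X_\gamma(T),\s_j)=\ell_T(\xi_\gamma)-\frac{ku^2q}{2e}+\sum_{z\in\ZZ}\deg z\saw{\frac{j-\bar z(\gamma)}{e}}\\
-k_\gamma\,\lsw(S_\gamma,\s_j^0)+\frac{\sigma(\gamma)}8+o(1).
\end{multline*}
\end{prop}

\begin{proof}
Choose a null-cobordism $U^0$ of $S_\gamma(T)$ over which $\xi^0$ extends. We apply Lemma \ref{lem:w} to $(U^0,\xi^0)$ and to $(U^0\cup V_\gamma,\xi)$, where $\xi=k_\gamma\xi^0$ on $U^0$. In forming $V_\gamma$ we count the neck as part of $N_\gamma$.

On $S_\gamma(T)$ the perturbation is zero, and the Weitzenb\"ock formula excludes irreducibles. So $w(S_\gamma(T),\s_j^0)=-\lsw(S_\gamma,\s_j^0)$. The loop $C$ runs $k_\gamma$ times around the reducible circle of $S_\gamma(T)$.

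Subtract $k_\gamma$ times the first formula from the second. The $5$-form $\xi\wedge p_1$ vanishes on $[0,1]\times N_\gamma$, since it is pulled back from $N_\gamma$. With Novikov additivity we obtain
\begin{multline*}
w(X_\gamma(T),\s_j)+k_\gamma\lsw(S_\gamma,\s_j^0)=\frac{\sigma(\gamma)}8+\frac1{24}\int_V\xi\wedge p_1\\
+\frac18\int_{X_\gamma(T)}\xi\wedge v\wedge dv-\int_C\big(\vartheta^{X_\gamma(T)}-\vartheta^{S_\gamma(T)}\big).
\end{multline*}

Let $a$ be an integral class with $a(\gamma)=e$. On $M$ take $v=2(b-\frac{uq}{e}a)$. On the collar this is a constant form that vanishes on $\gamma$, so it extends as a closed form over $N_\gamma$. By \eqref{eq:ku},
\[
\frac18\int_{X_\gamma(T)}\xi\wedge v\wedge dv=\frac12\int_M\xi\wedge b\wedge db-\frac{ku^2q}{2e}.
\]

In the notation of Proposition \ref{prop:period}, $C=C_y$ with $y=(j-x_0(\gamma))/e$. Moreover $y-y(z_T)$ converges to $(j-\bar z(\gamma))/e$, which is not an integer. Lemma \ref{lem:exc} and Proposition \ref{prop:period} now give the result, with
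\[
\ell_T(\xi)=\frac1{24}\int_V\xi\wedge p_1+\frac12\int_M\xi\wedge b\wedge db-\bar\vartheta^T(\xi).\qedhere
\]
\end{proof}

\section{Surgery Formula}\label{sec:formula}

\subsection{Individual Spin$^c$ Structures}

\begin{thm}\label{thm:refined}
For each torsion spin$^c$ structure $\s$ on $M$ there are a homomorphism $\F_\s:H_1(\Sigma;\Z)\to\Q$ and integers $n_x$, $x\in\theta$, almost all zero, with the following properties. For every slope $\gamma\notin\K$ and every $j$,
\begin{equation}\label{eq:refined}
\lsw(X_\gamma,\s_j)=\frac{\F_\s(\gamma)}{e}+\sum_{x\in\theta}n_x\saw{\frac{j-x(\gamma)}{e}}+k_\gamma\,\lsw(S_\gamma,\s^0_j)-\frac{\sigma(\gamma)}8 .
\end{equation}
For $\gamma=\lambda$, and for every slope $\gamma\in\K$ if $k=0$,
\begin{equation}\label{eq:null}
\F_\s(\gamma)=\sum_j\SW(X_\gamma,\s_j)-\frac k2\,u_\s(1-u_\s),
\end{equation}
where $\SW$ is computed with small perturbations.
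\end{thm}

\begin{proof}
Subtract Proposition \ref{prop:w} from Proposition \ref{prop:count}. The sums over $\ZZ$ cancel. The left side is $\lsw(X_\gamma,\s_j)$, which does not depend on $T$. So $\ell_T(\xi_\gamma)$ converges for every slope $\gamma\notin\K$. These slopes generate $H_1(\Sigma;\Z)$, so
\[
\F_\s(\gamma)=\RR(\gamma)+\frac{ku^2}{2}\,\lambda^*(\gamma)-\lim_{T\to\infty}\ell_T\big(a_1(\gamma)a_2-a_2(\gamma)a_1\big)
\]
defines a homomorphism. By \eqref{eq:xi} it satisfies \eqref{eq:refined}, which also shows that its values are rational. The term involving $\ell_T$ vanishes on $\K$.

Now let $\gamma$ be as in \eqref{eq:null}. We first check that the count \eqref{eq:RP} equals $\SW(X_\gamma,\s_j)$. The class $[\Omega_\gamma]$ is dual to the core torus, up to sign. It has square zero, and it is nonzero because a multiple of $\gamma$ bounds in $M$. Extending $A_\flat$ and $A_0$ over the cap shows that, in real cohomology,
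\[
c_1(\s_j)=2\big(x_\flat(\gamma)-j\big)[\Omega_\gamma],\qquad
c_1(\s_j)-[\omega+2\varepsilon\Omega_\gamma]=2\big(x_0(\gamma)-j-\varepsilon\big)[\Omega_\gamma].
\]
The sign of the second coefficient determines our chamber. The sign of the first, when it is nonzero, determines the chamber of small perturbations.

The wall-crossing number is $\pm\frac12\langle c_1(\s_j)\smile a_1\smile a_2,[X_\gamma]\rangle$, by \cite{LL}. It vanishes if $c_1(\s_j)$ is torsion. It also vanishes if $k=0$, since $a_1\smile a_2$ is then zero on the core torus. In the remaining case $\gamma=\lambda$, and the numbers $\frac12-u-j\neq0$ and $\frac12-\varepsilon-j$ have the same sign. So \eqref{eq:RP} computes $\SW(X_\gamma,\s_j)$ in every case.

By \eqref{eq:dR} and Proposition \ref{prop:period}, $\sum n_x=-\sum\deg z=ku$. Also $\bar z(\gamma)=x_0(\gamma)$ for all $z\in\ZZ$. Apply \eqref{eq:floor} to $f=x(\gamma)-\frac12-\varepsilon$. This gives
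\[
\sum_j\SW(X_\gamma,\s_j)=\RR(\gamma)+ku\Big(\varepsilon-\saw{\tfrac12+\varepsilon-x_0(\gamma)}\Big)=\RR(\gamma)+\frac{ku}2 .
\]
The last equality holds because either $k=0$, or $\gamma=\lambda$ and $x_0(\gamma)=\frac12$. Substituting into the definition of $\F_\s$ gives \eqref{eq:null}.
\end{proof}

\subsection{Summing over Spin$^c$ Structures}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We first evaluate the model. Give the lens space $L$ its round metric. There are no irreducible monopoles on $S^1\times L$, so the Atiyah-Patodi-Singer theorem gives
\[
\lsw(S^1\times L,\s^0_j)=\tfrac12\eta_{\rm Dir}(L,\s_j^0)+\tfrac18\eta_{\rm sign}(L).
\]
The $d$ Dirac eta invariants add up to that of $S^3$, which is zero. Since $L$ is $d/q$ surgery on the unknot, $\eta_{\rm sign}(L)=4\ded(q,d)$ by \cite[II, Proposition 2.12]{APS}. Thus $\Lambda(S_\gamma)=\frac d2\ded(q,d)$.

Now sum \eqref{eq:refined} over $j$ modulo $e$. The sawtooth terms cancel, because $j-x(\gamma)$ runs over the half-integers modulo $e$, a set invariant under negation. Each structure on $S_\gamma$ occurs $e/d$ times, and $k_\gamma e/d=k$. Summing over the $h$ structures $\s$ gives (i), with $\F=\sum_\s\F_\s$.

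Next let $\gamma\in\K$, and consider a spin$^c$ structure on $X_\gamma$ with $c_1^2=0$. If $c_1|_\Sigma=0$, the structure is torsion on $M$ and on $N_\gamma$, so it is one of the $\s_j$. If $c_1|_\Sigma\neq0$, the curvature has $L^2$ norm bounded below on each slice of the neck, while the total energy of a monopole is bounded independently of $T$. The unperturbed moduli space is then empty for large $T$. The chamber of small perturbations does not depend on the metric when $c_1$ is non-torsion of square zero. So such structures contribute nothing, and
\[
\TSW(X_\gamma)=\sum_{\s,j}\SW(X_\gamma,\s_j).
\]

For (ii) it remains to sum $u_\s(1-u_\s)$. Twisting by flat line bundles shows that the numbers $u_\s$ modulo $1$ run $h/m$ times through a coset of $\frac1m\Z/\Z$. Conjugation shows that this coset is invariant under negation. It contains $0$ exactly when $X_\lambda$ has a torsion spin$^c$ structure, that is, when the intersection form of $X_\lambda$ is even. Otherwise it is the coset of $\frac1{2m}$. The sums of $u(1-u)$ over these two cosets are $\frac{m^2-1}{6m}$ and $\frac{2m^2+1}{12m}$. Multiplying by $\frac{kh}{2m}$ gives (ii).

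For (iii), choose the positive basis so that $a_2|_\Sigma=0$. Then $e(\gamma)\xi_\gamma=a_1(\gamma)a_2$. The class $a_2$ is represented by a map $V\to S^1$ that is constant on $[0,1]\times\Sigma$. One regular fiber of this map, with the appropriate orientation, serves for every $V_\gamma$. So $e(\gamma)\sigma(\gamma)$ is a constant multiple of $a_1(\gamma)$, which is linear and vanishes on $\K$. Now (iii) follows from \eqref{eq:main} and \eqref{eq:null}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Here $H_1(M;\Z)$ is free on $\mu$ and $\nu$. So $h=k=1$, $e=d$ and $\xi_\gamma=(p\nu^*-r\mu^*)/d$. By Proposition \ref{prop:period}, $ku$ is an integer. Hence $u=0$ and $\F(\lambda)=\TSW(X_{0,1,0})$.

The homology of $X_\gamma$ with coefficients in $\Q(t)$, twisted by $\xi_\gamma$, vanishes. So does that of $\Sigma$, $N_\gamma$ and $N_\lambda$, since $\xi_\gamma$ is nonzero on them. By Mayer-Vietoris the same holds for $M$, and then for $X_\lambda$. So Lemma \ref{lem:sig} applies to $V$, and $\varsigma(p,r)=d\,\sigma(V,\xi_\gamma)$ is well defined.

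We claim that $\sigma(\gamma)=\sigma(V,\xi_\gamma)$. Since $\xi_\gamma|_\Sigma$ is primitive, we may take a fiber that meets $\Sigma$ in a single torus $F$, and meets $N_\lambda$ and $N_\gamma$ in solid tori. By Wall's theorem \cite{Wl}, the two signatures differ, up to sign, by the Maslov index of three lines in $H_1(F;\R)$. These are the kernels of the maps to the parts of the fiber in $M$, $N_\lambda$ and $N_\gamma$. The first line dies in $H_1(M;\R)$, so it is spanned by $\lambda$. So is the second. The Maslov index is therefore zero.

Thus \eqref{eq:main} reads
\[
\Lambda(X_{p,q,r})=\F(p\mu+q\lambda+r\nu)+\tfrac d2\,\ded(q,d)-\tfrac18\,\varsigma(p,r).
\]
The cases $(1,0,0)$ and $(0,0,1)$ determine $\F(\mu)$ and $\F(\nu)$, and the theorem follows.
\end{proof}

\begin{rem}
In the setting of Theorem \ref{thm:A}, the integers $n_x$ are determined by the Seiberg-Witten invariants of $X_\lambda$. Here $\theta=\Z\lambda^*$ and $\sum\deg z=0$, so \eqref{eq:dR} and \eqref{eq:RP} give $\SW(X_\lambda,\s_j)=\sum_{i>j}n_{i\lambda^*}$. Formula \eqref{eq:refined} becomes
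\begin{multline*}
\lsw(X_{p,q,r},\s_j)=\frac1d\,\Lambda(X_{p,q,r})+\frac12\,\eta_{\rm Dir}(L,\s_j^0)\\
+\sum_{i\in\Z}\big(\SW(X_\lambda,\s_{i-1/2})-\SW(X_\lambda,\s_{i+1/2})\big)\saw{\frac{j-iq}{d}} .
\end{multline*}
\end{rem}

\section{Applications}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Here $X_{0,1,0}=S^1\times Y_0(K)$. Choose a $4$-manifold $W$ with $\partial W=Y_0(K)$ over which $\mu^*$ extends, and take $V=-S^1\times W$.

If $p=0$, the fiber is a circle times a $3$-manifold, and $\varsigma(0,r)=0$. If $p>0$, the fiber consists of $d$ copies of the $n$-fold cyclic cover of $W$. The signature of this cover is the sum of the signatures of $W$ twisted by the $n$-th roots of unity. Each twisted signature exceeds $\sigma(W)$ by the corresponding Tristram-Levine signature; see for example \cite[\S5]{COT}. Hence
\[
\tau(p,r)=d\sum_{i=0}^{n-1}\sign^{i/n}(K).
\]

We have $\lsw(X)=-\lambda_C(Y)$. The slope $(1,1,0)$ and Casson's surgery formula give $\TSW(X_{0,1,0})=-\frac12\Delta_K''(1)$.

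Finally, let $f$ be a circle-valued function on the knot exterior that represents $\mu^*$. The diffeomorphism $(t,y)\mapsto(t+f(y),y)$ of $M$ takes $\mu$ to $\mu+\nu$. It preserves the orientations of $M$ and of $H^1(M;\R)$, so $\lsw(X_{1,0,1})=\lsw(X)$. Since $\tau(1,1)=0$, Theorem \ref{thm:A} forces $\lsw(X_{0,0,1})=0$. Substituting these values into Theorem \ref{thm:A} finishes the proof.
\end{proof}

\begin{rem}\label{rem:hopf}
The constant in Theorem \ref{thm:B}(ii) can be seen directly in an example. View $S^1\times S^3$ as the mapping torus of $(z_1,z_2)\mapsto(z_2,z_1)$, and let $\mathcal T$ be the mapping torus of the Hopf link $\{z_1z_2=0\}$. Then $k=2$ and $h=m=1$. The manifold $X_\lambda$ is the nontrivial $S^2$-bundle over $T^2$. It has odd intersection form and a metric of positive scalar curvature. So $\TSW(X_\lambda)=0$, and the theorem gives $\F(\lambda)=-\frac14$.

Let $\mu$ be the meridian and $n>0$. The manifold $X_{\mu-n\lambda}$ is a mapping torus whose fiber is $-\frac{n+1}{n}$ surgery on both components of the Hopf link. This fiber is the link of the $A_{2n}$ singularity, and the monodromy is an isometry of its round metric. There are no irreducible monopoles. The minimal resolution is spin, with signature $-2n$ and Dirac index zero. Hence $\lsw(X_{\mu-n\lambda})=n/4$, in agreement with $\F(\lambda)=-\frac14$. All these manifolds are integral homology $S^1\times S^3$'s, so \eqref{eq:Ma} is false without its hypothesis on $\mathcal T$.
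\end{rem}

\appendix
\section{The Gluing Theorem}

We quote the local gluing theorem for monopoles in the following form. It is the unobstructed case of Morse-Bott gluing \cite[\S4.5]{N}, \cite[Chapter 2]{Lin}. It is applied to the same cap in \cite{MMS} and \cite[Appendix A]{Ma1}.

\begin{thm}\label{thm:local}
Let $\Gamma$ be a regular irreducible monopole on $M_\infty$ at which $\partial_+$ meets $P_{\gamma,j}$ transversally. Splice $\Gamma$ to the reducible on $N_{\gamma,\infty}$ with the same limit. For large $T$, a fixed small neighborhood of the spliced configuration, in the exponentially weighted norm, contains exactly one gauge class of monopoles on $(X_\gamma(T),\s_j)$. This monopole is regular, and its orientation is that of the fiber product.
\end{thm}

This local statement involves no assumption on $b^+$. The conditions needed for it hold here. The common limit is Morse-Bott. The obstruction space on the cap vanishes, since the cap has no $L^2$ harmonic $2$-forms and its Dirac operator is invertible. The reducible on the cap has the same stabilizer as its limit, so there is no gluing parameter. With the conventions of Section \ref{sec:moduli}, the sign of the glued monopole is the sign of the intersection of $\partial_+$ with $P_{\gamma,j}$.

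\begin{prop}\label{prop:glue}
Suppose that $\partial_+$ is transverse to $P_{\gamma,j}$, and that $\bar z\notin P_{\gamma,j}$ for all $z\in\ZZ$. Then for large $T$ the space $\M^*(X_\gamma(T),\s_j)$ is regular and is in orientation-preserving bijection with $\partial_+^{-1}(P_{\gamma,j})\subset\M$.
\end{prop}

\begin{proof}
The set $\partial_+^{-1}(P_{\gamma,j})$ is finite by Proposition \ref{prop:moduli}(iii). By Theorem \ref{thm:local}, it suffices to show that any sequence of irreducible monopoles $(A_n,\Phi_n)$ on $X_\gamma(T_n)$, with $T_n\to\infty$, has a subsequence that approaches one of the spliced configurations.

The difference between $c_1(\s_j)$ and the class of the perturbation has square zero. The scalar curvature and the perturbation vanish on the neck. So the energy is uniformly bounded, and a subsequence converges on compact sets to finite energy monopoles $\Gamma$ on $M_\infty$ and $\Gamma'$ on $N_{\gamma,\infty}$. The monopole $\Gamma'$ is reducible, and its limit lies in $P_{\gamma,j}$.

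The functional $\mathcal L$ tends to zero along both $\Gamma$ and $\Gamma'$. Remove a long segment of fixed length from each end of the neck. For large $n$, the energy on what remains is then as small as we wish. By Lemma \ref{lem:drift}, $\Gamma$ and $\Gamma'$ have the same limit, and $x(t)$ stays close to it along this part of the neck. That limit is not in $\theta$, so the two-sided exponential estimate applies. It follows that, after gauge transformations, $(A_n,\Phi_n)$ approaches the splice of $\Gamma$ and $\Gamma'$ in the weighted norm.

Suppose $\Gamma$ were a reducible $A_0+\alpha$. Then $\bar\alpha\in P_{\gamma,j}$, so $\alpha\notin\ZZ$, and the Dirac operators on both pieces are invertible. By linear gluing, the spliced Dirac operator has a uniformly bounded inverse. Since $A_n$ approaches the spliced connection uniformly, $D^+_{A_n}$ is invertible for large $n$. This contradicts $\Phi_n\neq0$. So $\Gamma$ is irreducible, as required.
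\end{proof}

\end{document}
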